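\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\square$\par\bigskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\trace}{{\rm trace}}

\begin{document}
\title{Classification of steady states for a quasilinear diffusive Hamilton-Jacobi equation without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The solutions to $-\Delta_p w=|\nabla w|^q$, $0\le q<p-1$, with homogeneous Dirichlet boundary conditions are described without any symmetry assumption. In an arbitrary bounded domain, a solution is determined by the position of its plateaus, and the dimension of the set of solutions equals the largest number of plateaus of a non-zero solution. In a convex domain, all solutions are power concave and form a single ordered family indexed by their maximum, whereas star-shaped domains may carry families with arbitrarily many parameters. As consequences, the large time limits of the associated evolution are identified in convex domains, and a planar theorem of Caffarelli and Salazar on patches of zero gradient is extended to every dimension.
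\end{abstract}

\section{Introduction}

We study the steady states of the initial-boundary value problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\partial_t u&=&\Delta_p u+|\nabla u|^q, &\quad x\in\Omega,\ t>0,\\
u&=&0,&\quad x\in\partial\Omega,\ t>0,\\
u(x,0)&=&u_0(x),&\quad x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega$ is a bounded, open and connected subset of $\R^N$, $N\ge2$, and $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$. These are the functions $w\in\cC(\bar\Omega)$ solving
\begin{equation}\label{S}
-\Delta_p w=|\nabla w|^q\ \mbox{ in }\Omega,\qquad w=0\ \mbox{ on }\partial\Omega .
\end{equation}
Their set, endowed with the uniform distance, is denoted by $\cS$. Throughout the paper the exponents satisfy
\begin{equation}\label{pq}
p>1\quad\mbox{and}\quad 0\le q<p-1 .
\end{equation}
Solutions to (\ref{S}) are understood in the viscosity sense, test functions with vanishing gradient being disregarded. This is the usual notion when $p\ge2$ and $q>0$, see Lemma~\ref{lem:def}. For $q=0$ it means that $-\Delta_pw=1$ is imposed on $\{\nabla w\ne0\}$ only.

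When $p\ge 2$ and $q\ge p-1$, the comparison principle of Barles and Busca \cite{BB01} gives $\cS=\{0\}$. In the range (\ref{pq}) comparison fails, and a continuum of solutions was exhibited in \cite{BDD92}. The set $\cS$ is known when $\Omega$ is an interval \cite{Lau07,Sti10}. In a ball, for $p\ge2$ and $q>0$, Barles, Lauren\c{c}ot and Stinner \cite{BLS10} proved that the radially symmetric and non-increasing steady states form a family indexed by their maximum, and that each non-negative radial solution to (\ref{P}) converges to one of them. They regarded a classification in a general open set as out of reach. All these descriptions rest on the integration of an ordinary differential equation, and they leave open the existence of other steady states even in a ball.

Our purpose is to describe $\cS$ in any domain. The \emph{flat set} $\cF(w)$ of a continuous function $w$ is the open set of points of $\Omega$ near which $w$ is constant. Its connected components are the \emph{plateaus} of $w$, and the value of $w$ on a plateau is its \emph{height}. We put
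$$
k(\Omega):=\sup\left\{\mbox{number of plateaus of }w\ :\ w\in\cS\setminus\{0\}\right\}\in\{0,1,\dots,\infty\},
$$
with $k(\Omega)=0$ if $\cS=\{0\}$. Given $w\in\cS$, $c>0$, and a connected component $U$ of $\{w>c\}$, there is a largest steady state lying below $w$ in $\Omega$ and below $c$ in $U$ (see Section~\ref{sec:gen}). We call it a \emph{cut} of $w$. Finally, $\Omega$ is said to be \emph{regular} if the weak solution $\tau\in W_0^{1,p}(\Omega)$ to $-\Delta_p\tau=1$ is continuous in $\bar\Omega$ and vanishes on $\partial\Omega$. Lipschitz domains, and thus convex ones, are regular \cite{GZ77}.

\begin{theo}\label{th:gen}
Assume (\ref{pq}) and let $\Omega$ be any bounded domain.
\begin{itemize}
\item[(a)] If $v,w\in\cS$ and $\cF(w)\subset\cF(v)$, then $v\le w$. In particular, a steady state is determined by its flat set.
\item[(b)] The space $\cS$ is contractible, and its topological and Hausdorff dimensions are both equal to $k(\Omega)$.
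\item[(c)] If $0<k(\Omega)<\infty$, the heights of the plateaus are local coordinates on a dense open subset of $\cS$. More precisely, each point of this subset has a neighbourhood in $\cS$ whose elements all have the same number $j$ of plateaus, and which the $j$ heights map isometrically onto an open cube of $(\R^j,|\cdot|_\infty)$.
\item[(d)] If $\Omega$ is regular, then $\cS$ is compact and contains exactly one function $W$ without plateau, which is its largest element. Every other steady state is obtained from $W$ by finitely many successive cuts, or is the uniform limit of an infinite sequence of successive cuts starting from $W$.
\end{itemize}
\end{theo}

In a convex domain the description is complete, and the picture found in \cite{BLS10} for radial non-increasing solutions holds for all solutions.

\begin{theo}\label{th:cvx}
Assume (\ref{pq}), let $\Omega$ be convex, and set $M^*:=\max W$. For each $M\in[0,M^*]$ there is exactly one steady state $W_M$ with maximum $M$, and
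$$
\cS=\{W_M\ :\ 0\le M\le M^*\}.
$$
The function $W_M^{1/\alpha}$ is concave, where $\alpha:=(p-q)/(p-1-q)$. If $M<M^*$, then $W_M$ has exactly one plateau, namely the interior of the convex set $\{W_M=M\}$. If $M<M'\le M^*$, this plateau contains $\{W_{M'}=M'\}$, and
$$
0\le W_{M'}-W_M\le M'-M .
$$
\end{theo}

\begin{rem}
In a ball, uniqueness and concavity force $W_M$ to be radially symmetric and non-increasing. These two assumptions can thus be removed from \cite[Theorem~1.1]{BLS10}.
\end{rem}

Hence $k(\Omega)=1$ for convex domains. No bound on $k(\Omega)$ holds in the class of star-shaped domains, a fact which may be compared with the examples of \cite{GG22} for the torsion function.

\begin{prop}\label{pr:star}
Assume (\ref{pq}). For each $n\ge1$ there is a star-shaped bounded Lipschitz domain with $k(\Omega)\ge n$.
\end{prop}

We do not know whether $k(\Omega)$ is finite for every smooth domain.

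Theorem~\ref{th:cvx} has two consequences. The first one identifies the large time limits of (\ref{P}). It shows for instance that in a ball every solution becomes radially symmetric as $t\to\infty$.

\begin{cor}\label{co:dyn}
Let $\Omega$ be convex, $p\ge2$, and $0<q<p-1$. Let $u\in\cC(\bar\Omega\times[0,\infty))$ be a viscosity solution to (\ref{P}), the initial and boundary conditions holding pointwise. Then there is $M\in[0,M^*]$ such that $u(t)\to W_M$ uniformly as $t\to\infty$. Moreover, $M>0$ if $u_0\ge0$ and $u_0\not\equiv0$.
\end{cor}

The second one concerns a free boundary problem from the mean-field theory of superconducting vortices, in which the solution may be constant on several patches at unknown heights. Caffarelli and Salazar \cite{CS02} proved that in a convex \emph{planar} domain there is only one patch, and that it is convex. To our knowledge this was not known for $N\ge3$. It follows from the proof of Theorem~\ref{th:cvx}.

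\begin{cor}\label{co:CS}
Let $\Omega\subset\R^N$ be convex and $c>0$. Let $u\in\cC(\bar\Omega)$ be a viscosity solution to
$$
\Delta u=cu\ \mbox{ in }\Omega\cap\{\nabla u\neq0\},\qquad u=1\ \mbox{ on }\partial\Omega .
$$
Then $u\le 1$ and $\sqrt{1-u}$ is concave. In particular, the critical points of $u$ form the convex set on which $u$ is minimal. Two solutions with the same minimum coincide.
\end{cor}

All the proofs rely on a description of the way in which comparison fails (Proposition~\ref{pr:key}): a positive maximum of the difference of a subsolution and a supersolution is attained only at local maxima of the former which lie inside plateaus of the latter. It builds on an idea from \cite{BB01}, namely that this maximum is insensitive to small translations when the gradients vanish at the contact points, so that the strong maximum principle applies. Combined with Perron's method, Proposition~\ref{pr:key} allows us to turn local maxima into plateaus and to move the plateaus independently, which leads to Theorem~\ref{th:gen}.

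For Theorem~\ref{th:cvx} we use the concave envelope method of Alvarez, Lasry and Lions \cite{ALL97}, in a form close to that of \cite{CF20,ILS20}. When $q=0$, $W$ is the torsion function, whose power concavity is classical \cite{Ken85,Sak87}. We refer to \cite{GS24,Kaw85} for further concavity results. The envelope method ordinarily ends with an appeal to the comparison principle. Here Proposition~\ref{pr:key} takes its place, and this is why we reach all solutions and not only a distinguished one.

We end with some notation. We write $\|\cdot\|$ for the uniform norm, $r_+:=\max\{r,0\}$, and $d(x):=\dist(x,\partial\Omega)$. The space $\cC_0(\bar\Omega)$ consists of the continuous functions vanishing on $\partial\Omega$, which are always extended by zero to $\R^N$. For $\xi\ne0$ the matrix
$$
a(\xi):=|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\,\xi\otimes\xi
$$
is positive definite, and $\Delta_p\varphi=\trace(a(\nabla\varphi)D^2\varphi)$ wherever $\nabla\varphi\ne0$.

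\section{A substitute for the comparison principle}\label{sec:comp}

In this section $D$ is a bounded open set. With Corollary~\ref{co:CS} in mind, we consider the equation
\begin{equation}\label{G}
-\Delta_pw=g(w)|\nabla w|^q\quad\mbox{in }D,
\end{equation}
where $g:\R\to(0,\infty)$ is continuous and non-increasing. A continuous function $v$ is a \emph{subsolution} if $-\Delta_p\varphi(x)\le g(v(x))|\nabla\varphi(x)|^q$ whenever $\varphi$ is of class $\cC^2$, $v-\varphi$ has a local maximum at $x\in D$, and $\nabla\varphi(x)\ne0$. Supersolutions are defined symmetrically.

These are the standard viscosity notions for equation (\ref{G}) multiplied by $|\nabla w|^2$, whose nonlinearity extends continuously by zero to $\nabla w=0$. The stability properties of \cite[Sections~4 and~6]{CIL92} are therefore available. We shall also use the theorem of sums \cite[Theorem~3.2]{CIL92}. It states that, if $u_1,\dots,u_l$ are continuous, $\Phi$ is of class $\cC^2$, and $\sum u_i(y_i)-\Phi(y_1,\dots,y_l)$ has a local maximum at $(x_1,\dots,x_l)$, then for each $\eps>0$ there are symmetric matrices $X_i$ with
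\begin{equation}\label{sums}
(\nabla_{y_i}\Phi,X_i)\in\bar J^{2,+}u_i(x_i),\qquad {\rm diag}(X_1,\dots,X_l)\le D^2\Phi+\eps(D^2\Phi)^2 ,
\end{equation}
the derivatives of $\Phi$ being taken at $(x_1,\dots,x_l)$.

We first check that our solutions are those of \cite{BLS10} in the range considered there.

\begin{lem}\label{lem:def}
Let $p\ge2$, $q>0$, and $g\equiv1$. Then subsolutions and supersolutions also satisfy the viscosity inequalities for test functions with vanishing gradient.
\end{lem}

\proof For $p>2$ both sides of these inequalities vanish. Let $p=2$ and let $v$ be a subsolution. Assume for contradiction that $v-\varphi$ has a local maximum at the origin, with $\nabla\varphi(0)=0$ and $\Delta\varphi(0)<0$. Pick an invertible symmetric matrix $X>D^2\varphi(0)$ with negative trace and set $Q(x):=\langle Xx,x\rangle/2$. Then $0$ is the only maximum point of $v-Q$ in a small closed ball $\bar B$ centred at $0$.

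Let $x_\zeta$ maximize $v-Q(\cdot-\zeta)$ in $\bar B$, so that $x_\zeta\to0$ as $\zeta\to0$. If $x_\zeta\ne\zeta$, then $-\trace(X)\le|X(x_\zeta-\zeta)|^q$, which is impossible for small $\zeta$. Thus $v(x)-v(\zeta)\le Q(x-\zeta)$ for all small $x$ and $\zeta$. It follows that $v$ is constant near $0$, and then that $Q\ge0$, a contradiction. Supersolutions are handled in the same way, with minima and a matrix of positive trace. \qed

Next comes the strong minimum principle, with its classical proof.

\begin{lem}\label{lem:smp}
If $D$ is connected, a supersolution $w$ to (\ref{G}) which attains its infimum $c$ in $D$ is constant.
\end{lem}

\proof Otherwise there is a ball $B_r(y)$ such that $\bar B_{2r}(y)\subset D$, $w>c$ in $B_r(y)$, and $w=c$ at some point of $\partial B_r(y)$. Let $\varphi(x):=c+\eta\,(e^{-\mu|x-y|}-e^{-\mu r})$ with $\eta>0$. For $\mu$ large,
$$
\Delta_p\varphi=|\nabla\varphi|^{p-1}\Big((p-1)\mu-\frac{N-1}{|x-y|}\Big)>0\quad\mbox{for }\ \frac r2\le|x-y|\le2r .
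$$
For $\eta$ small, $w-\varphi$ is positive on the boundary of this annulus, and it vanishes at an interior point. It thus has an interior minimum, at which $-\Delta_p\varphi>0$. This is a contradiction. \qed

Let us explain the next step formally, for a smooth subsolution $v$ and a smooth supersolution $w$ with $g\equiv1$. For $\Lambda>1$, the function $\Lambda w$ is a strict supersolution away from its critical points. Both gradients must then vanish at an interior maximum of $v(\cdot+\zeta)-\Lambda w$, so that the value of this maximum should not depend on the small vector $\zeta$. The following lemma is the rigorous version of this observation.

\begin{lem}\label{lem:two}
Let $v,w\in\cC(\bar D)$ be a subsolution and a supersolution to (\ref{G}), respectively. For $\delta\ge0$ set
$$
m(\delta):=\max\{v(x)-w(y)\ :\ x,y\in\bar D,\ |x-y|\le\delta\},
$$
and let $b(\delta)$ be the same maximum restricted to the pairs with $x\in\partial D$ or $y\in\partial D$. Then
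$$
m(\delta)\le\max\{0,m(0),b(\delta)\}.
$$
\end{lem}

\proof Assume that $m(\delta)>\ell>\max\{0,m(0),b(\delta)\}$. By compactness $b$ is right-continuous, so $b(\delta')<\ell$ for some $\delta'>\delta$. Choose $\Lambda>1$ and $\eta>0$ such that $\sigma:=(\Lambda-1)\|w\|$ satisfies $m(\delta)-\eta\delta-\sigma>\ell+\sigma$. Then choose $L>0$ with $L(\delta'-\delta)^3\ge\|v\|+\Lambda\|w\|$. The function
$$
\pi(r):=\eta r+L(r-\delta)_+^3
$$
is of class $\cC^2$ in $(0,\infty)$, with $\pi'>0$.

Let $(x,y)$ maximize $v(x)-\Lambda w(y)-\pi(|x-y|)$ in $\bar D\times\bar D$. The maximum exceeds $\ell+\sigma>0$. Therefore $|x-y|<\delta'$ and $v(x)-w(y)>\ell$. By the choice of $\ell$ and $\delta'$, the points $x$ and $y$ are distinct, both belong to $D$, and $v(x)>w(y)$. In particular,
$$
\xi:=\pi'(|x-y|)\,\frac{x-y}{|x-y|}\ne0 .
$$
As the penalization depends only on $x-y$, (\ref{sums}) provides matrices $X\le Y$ with $(\xi,X)\in\bar J^{2,+}v(x)$ and $(\xi/\Lambda,Y/\Lambda)\in\bar J^{2,-}w(y)$. The viscosity inequalities give
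$$
\Lambda^{p-1-q}g(w(y))|\xi|^q\le-\trace(a(\xi)Y)\le-\trace(a(\xi)X)\le g(v(x))|\xi|^q .
$$
This is impossible, since $\Lambda^{p-1-q}>1$ and $0<g(v(x))\le g(w(y))$. \qed

A \emph{summit} of $v$, of height $c$, is a non-empty compact set $\Sigma\subset D$ such that $v=c$ on $\Sigma$ and $v<c$ in $V\setminus\Sigma$ for some open neighbourhood $V$ of $\Sigma$. It need not be connected. We shall often use the following fact: if $V\subset D$ is open and $\max_{\bar V}v>\max_{\partial V}v$, then the maximum points of $v$ in $\bar V$ form a summit contained in $V$.

\begin{prop}\label{pr:key}
Let $v,w\in\cC(\bar D)$ be a subsolution and a supersolution to (\ref{G}) with $v\le w$ on $\partial D$. Assume that $m:=\max_{\bar D}(v-w)>0$ and set $K:=\{v-w=m\}$. Then $K\subset\cF(w)$, and each non-empty set of the form $K\cap\{v=c\}$ is a summit of $v$.
\end{prop}

\proof The set $K$ is a compact subset of $D$ and $b(0)\le0$. We may thus fix $\delta\in(0,\dist(K,\partial D))$ with $b(\delta)<m$, and Lemma~\ref{lem:two} gives $m(\delta)=m$. For $x\in K$ and $y\in B_\delta(x)$ this implies $v(x)-w(y)\le v(x)-w(x)$, that is, $w(y)\ge w(x)$. By Lemma~\ref{lem:smp}, $w$ is constant in $B_\delta(x)$.

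In this ball we then have $v\le w+m=v(x)$, with equality only at points of $K$. Hence $\Sigma:=K\cap\{v=c\}$ is a summit, with $V:=\bigcup_{x\in\Sigma}B_\delta(x)$. \qed

\begin{cor}\label{co:comp}
Let $v,w\in\cC(\bar D)$ be a subsolution and a supersolution to (\ref{G}) with $v\le w$ on $\partial D$. If $\cF(w)\subset\cF(v)$, and in particular if $w$ has no plateau, then $v\le w$ in $D$.
\end{cor}

\proof Otherwise $v-w$ would be constant near each point of $K$. The set $K$ would then be a non-empty, compact and open subset of $\R^N$. \qed

\section{Stationary solutions in an arbitrary domain}\label{sec:gen}

In this section $g\equiv1$. Let $\cS^+$ be the set of supersolutions in $\cC_0(\bar\Omega)$, and $\cS^-$ the set of non-negative subsolutions in $\cC_0(\bar\Omega)$. By Lemma~\ref{lem:smp}, a function in $\cS^+$ is either zero or positive in $\Omega$. Thus $\cS=\cS^+\cap\cS^-$, and the plateaus of a non-zero steady state have positive heights and closures contained in $\Omega$. A function in $\cS^-$ is a subsolution in $\R^N$, because a test function touching it from above at one of its zeros has vanishing gradient there.

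The equation is invariant under translations and the addition of constants, and $\Lambda\psi$ is a supersolution if $\psi$ is one and $\Lambda\ge1$. Two more elementary facts are needed.
\begin{itemize}
\item[(T)] If $\psi$ is a supersolution, and $\tilde\psi\le\psi$ is continuous and locally constant in $\{\tilde\psi<\psi\}$, then $\tilde\psi$ is a supersolution. Indeed, a test function touching $\tilde\psi$ from below either touches $\psi$ from below or has vanishing gradient at the contact point.
\item[(B)] For $y\in\R^N$ and $s\in\R$, the function
$$
\beta_{y,s}(x):=s-\kappa_N|x-y|^\alpha,\qquad \kappa_N:=\frac1\alpha\big(N-1+(p-1)(\alpha-1)\big)^{1-\alpha},
$$
is a solution in $\R^N$, since it is of class $\cC^1$ and solves the equation classically for $x\ne y$. Consequently, if $w\in\cS$ and the support of $(\beta_{y,s})_+$ lies in a plateau of $w$, then $w+(\beta_{y,s})_+\in\cS^-$.
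\end{itemize}

We construct steady states by Perron's method. In the absence of comparison, continuity is obtained by a translation argument in the manner of Walsh \cite{Wal68}.

\begin{lem}\label{lem:R}
For $\psi\in\cS^+$, the function $R\psi:=\sup\{v\in\cS^-:v\le\psi\}$ belongs to $\cS$. Moreover,
\begin{equation}\label{contr}
\|R\psi_1-R\psi_2\|\le\|\psi_1-\psi_2\|,\qquad\psi_1,\psi_2\in\cS^+ .
\end{equation}
\end{lem}

\proof Call $v$ admissible if $v\in\cS^-$ and $v\le\psi$. The zero function is admissible. Let $\omega$ be a modulus of continuity of $\psi$ in $\R^N$. If $v$ is admissible, then so is $(v(\cdot+\zeta)-\omega(|\zeta|))_+$ for every $\zeta\in\R^N$. Hence $R\psi$ has modulus of continuity $\omega$. Being a continuous supremum of subsolutions, it is admissible.

Assume that the supersolution inequality fails at $x\in\Omega$ for a test function $\varphi$, which we may take to touch $R\psi$ strictly from below at $x$. Since $\psi$ is a supersolution, $R\psi(x)<\psi(x)$. In a small closed ball $\bar B\subset\Omega$ centred at $x$, the function $\varphi$ is then a classical subsolution and $\varphi<\psi$, while $\varphi<R\psi$ on $\partial B$. For small $\eta>0$, replacing $R\psi$ by $\max\{R\psi,\varphi+\eta\}$ in $B$ yields an admissible function exceeding $R\psi$ at $x$, a contradiction. Thus $R\psi\in\cS$.

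Finally, $(R\psi_1-\|\psi_1-\psi_2\|)_+$ belongs to $\cS^-$ and lies below $\psi_2$, hence below $R\psi_2$. Exchanging the indices gives (\ref{contr}). \qed

In particular, the cut of $w$ associated with $c$ and $U$ exists. It is $R\psi$, where $\psi:=c$ in $U$ and $\psi:=w$ elsewhere, a function which belongs to $\cS^+$ by (T).

The next two lemmas show that summits can be turned into plateaus, and plateaus into summits of independent heights.

\begin{lem}\label{lem:sp}
If $w\in\cS$ has $j\ge1$ pairwise disjoint summits, then there are non-zero steady states with at least $j$ plateaus arbitrarily close to $w$.
\end{lem}

\proof Let $\Sigma_i$ be these summits and $c_i$ their heights. Choose open sets $V_i\supset\Sigma_i$, with pairwise disjoint closures contained in $\Omega$, such that $w<c_i$ in $\bar V_i\setminus\Sigma_i$. Let $\eps>0$ be so small that $w<c_i-\eps$ on $\partial V_i$ for all $i$. Note that $c_i-\eps>0$.

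Set $\psi:=\min\{w,c_i-\eps\}$ in $V_i$ and $\psi:=w$ elsewhere. Then $\psi\in\cS^+$ by (T), and $v:=R\psi$ satisfies $(w-\eps)_+\le v\le\psi$. Thus $0\le w-v\le\eps$, and $w-v=\eps$ on each $\Sigma_i$. By Proposition~\ref{pr:key}, a point of $\Sigma_i$ lies in a plateau of $v$. This plateau has height $c_i-\eps$, so it does not meet $\partial V_i$ and is contained in $V_i$. \qed

\begin{lem}\label{lem:cube}
Let $P_1,\dots,P_j$ be distinct plateaus of $w\in\cS\setminus\{0\}$, with heights $h_1,\dots,h_j$, and let $x_i\in P_i$. For every sufficiently small $\eps>0$ there are $\eta\in(0,\eps)$ and steady states $w_s$, $s\in[\eps-\eta,\eps]^j$, such that $w\le w_s\le w+\eps$ and
\begin{equation}\label{cube1}
w_s(x_i)=\max_{\bar P_i}w_s=h_i+s_i,\qquad \max_{\partial P_i}w_s\le h_i+\eps-\eta,
\end{equation}
\begin{equation}\label{cube2}
\|w_s-w_{s'}\|=|s-s'|_\infty .
\end{equation}
\end{lem}

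\proof Fix $\varrho>0$ with $B_{2\varrho}(x_i)\subset P_i$ for all $i$, and let $\eps\le\min\{\kappa_N\varrho^\alpha,h_1,\dots,h_j\}$. Choose $\delta\in(0,\varrho)$ such that $|w(x)-w(y)|\le\eps/2$ whenever $|x-y|\le2\delta$, and set
$$
\underline w(x):=\min_{|\zeta|\le\delta}w(x+\zeta),\qquad\psi:=\min\{2w,\underline w+\eps\}.
$$
In $\Omega\cap\{d>\delta\}$, the function $\underline w$ is a continuous infimum of supersolutions, so that $\psi$ is a supersolution there. In $\bar\Omega\cap\{d<2\delta\}$ we have $2w\le\eps$ and thus $\psi=2w$. Hence $\psi\in\cS^+$. Furthermore,
$$
w\le\psi\le w+\eps\ \mbox{ in }\Omega,\qquad\psi=h_i+\eps\ \mbox{ in }\bar B_\varrho(x_i).
$$

We claim that $\underline w<h_i$ on $\partial P_i$. Indeed, if $\underline w(x)=h_i=w(x)$ at some $x\in\partial P_i$, then $x$ is a local minimum point of $w$, and $x\in\cF(w)$ by Lemma~\ref{lem:smp}. But a boundary point of a component of the open set $\cF(w)$ cannot belong to $\cF(w)$. By compactness, there is therefore $\eta\in(0,\eps)$ such that $\psi\le h_i+\eps-\eta$ on $\partial P_i$ for all $i$.

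For $s\in[\eps-\eta,\eps]^j$, set $\psi_s:=\min\{\psi,h_i+s_i\}$ in $P_i$ and $\psi_s:=\psi$ elsewhere. This function is continuous, so $\psi_s\in\cS^+$ by (T). The function $v_s:=w+\sum_i(\beta_{x_i,s_i})_+$ belongs to $\cS^-$ by (B). Since $(\beta_{x_i,s_i})_+$ is supported in $\bar B_\varrho(x_i)$, we also have $v_s\le\psi_s$. Thus $w_s:=R\psi_s$ lies between $v_s$ and $\psi_s$, which gives $w\le w_s\le w+\eps$ and (\ref{cube1}). Finally, (\ref{cube1}) and (\ref{contr}) imply
$$
|s-s'|_\infty\le\|w_s-w_{s'}\|\le\|\psi_s-\psi_{s'}\|\le|s-s'|_\infty ,
$$
whence (\ref{cube2}). \qed

\begin{lem}\label{lem:max}
Let $\cO$ be an open subset of $\cS\setminus\{0\}$ whose elements have at most $j$ plateaus, and let $v\in\cO$. Then $v$ has at most $j$ pairwise disjoint summits. If it has $j$ pairwise disjoint summits $\Sigma_1,\dots,\Sigma_j$, then each plateau of $v$ is contained in one of them.
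\end{lem}

\proof The first assertion follows from Lemma~\ref{lem:sp}. Let $Q$ be a plateau of $v$. Since $v$ is constant on $\bar Q$, the set $\bar Q\cap\Sigma_i$ is both open and closed in the connected set $\bar Q$. So either $\bar Q\subset\Sigma_i$ for some $i$, or $\bar Q$ meets none of the $\Sigma_i$.

In the latter case, choose open sets $V_i\supset\Sigma_i$, disjoint from each other and from $Q$, with $\max_{\bar V_i}v>\max_{\partial V_i}v$. Lemma~\ref{lem:cube}, applied to the single plateau $Q$ with $s=\eps$, gives steady states arbitrarily close to $v$ which have a summit in $Q$. Those close enough to $v$ belong to $\cO$ and also have a summit in each $V_i$. This contradicts the first assertion. \qed

\noindent{\sc Proof of Theorem~\ref{th:gen}.}

\medskip
(a) This is contained in Corollary~\ref{co:comp}.

\medskip
(b) By Lemma~\ref{lem:R}, the map $(w,t)\mapsto R(\min\{w,t\|w\|\})$ is continuous from $\cS\times[0,1]$ to $\cS$. It joins the zero map to the identity, so $\cS$ is contractible.

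Write $k:=k(\Omega)$. By (\ref{cube2}), $\cS$ contains a $j$-dimensional cube for each integer $j\le k$, so its topological dimension is at least $k$. The topological dimension of a separable metric space does not exceed its Hausdorff dimension \cite[Chapter~VII]{HW41}. It thus remains to bound the latter by $k$ when $k<\infty$.

Each $w\in\cS\setminus\{0\}$ has a summit, namely $\{w=\|w\|\}$, and summits of different heights are disjoint. By Lemma~\ref{lem:sp}, the heights of its summits form a finite list $c(w)=(c_1(w),\dots,c_j(w))$, written in increasing order, with $1\le j\le k$. In particular $\cS=\{0\}$ if $k=0$. Let $\Gamma(w)$ be the finite set of the heights of all summits and all plateaus of $w$.

For $n\ge1$, let $\cS_{j,n}$ be the set of those $w$ for which $c(w)$ has length $j$ and distinct elements of $\Gamma(w)$ differ by more than $2/n$. These sets cover $\cS\setminus\{0\}$. By separability, $\cS_{j,n}$ is a countable union of sets $E$ such that
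$$
\|v-w\|\le1/n\quad\mbox{and}\quad|c(v)-c(w)|_\infty\le1/n\qquad\mbox{for }v,w\in E .
$$
Take $v\ne w$ in $E$, labelled so that $\|v-w\|=\max(v-w)$. By Proposition~\ref{pr:key}, this maximum is attained at a point $x$ such that $v(x)=c_i(v)$ for some $i$ and $w(x)\in\Gamma(w)$. Then $|w(x)-c_i(w)|\le2/n$, so that $w(x)=c_i(w)$. Consequently,
$$
\|v-w\|\le|c(v)-c(w)|_\infty .
$$
Thus $E$ is a Lipschitz image of a subset of $\R^j$, and the Hausdorff dimension of $\cS$ is at most $k$.

\medskip
(c) Since $\cS$ is connected and not reduced to $\{0\}$, the set $\cS\setminus\{0\}$ is dense in $\cS$. It thus suffices to find a neighbourhood as in the statement inside each non-empty open set $\cO\subset\cS\setminus\{0\}$.

Let $j$ be the largest number of plateaus of an element of $\cO$. Then $j\ge1$ by Lemma~\ref{lem:sp}. Pick $w\in\cO$ with plateaus $P_1,\dots,P_j$ and apply Lemma~\ref{lem:cube}, with $\eps$ so small that every $w_s$ belongs to $\cO$. Set
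$$
H_i(v):=\max_{\bar P_i}v,\qquad\cO':=\Big\{v\in\cO\ :\ H_i(v)>\max_{\partial P_i}v\ \mbox{ for all }i\Big\}.
$$
The set $\cO'$ is open, and each $v\in\cO'$ has a summit $\Sigma_i(v)\subset P_i$ of height $H_i(v)$ for $1\le i\le j$.

Let $v\ne v'$ in $\cO'$, labelled so that $\|v-v'\|=\max(v-v')$. By Proposition~\ref{pr:key}, this maximum is attained on a whole summit of $v$, which is contained in $\cF(v')$. By Lemma~\ref{lem:max}, this summit meets some $\Sigma_i(v)$, at a point $x$ say. Since $x\in P_i\cap\cF(v')$, the same lemma gives $x\in\Sigma_i(v')$. Therefore $\|v-v'\|=H_i(v)-H_i(v')$. As each $H_i$ is $1$-Lipschitz, $H:=(H_1,\dots,H_j)$ is an isometry from $\cO'$ into $(\R^j,|\cdot|_\infty)$.

Let $I:=(\eps-\eta,\eps)^j$ and $h:=(h_1,\dots,h_j)$. By (\ref{cube1}), $w_s\in\cO'$ and $H(w_s)=h+s$ for $s\in I$. Hence $\{w_s:s\in I\}=\cO'\cap H^{-1}(h+I)$ is open in $\cS$, and $H$ maps it isometrically onto $h+I$.

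It remains to identify the plateaus of $w_s$ for $s\in I$. If $s':=s+(t,\dots,t)$ with $t>0$ small, then $w_{s'}-w_s$ attains its maximum $t$ at each $x_i$. By Proposition~\ref{pr:key}, $x_i$ lies in a plateau of $w_s$. By (\ref{cube1}), this plateau has height $H_i(w_s)$ and is contained in $P_i$. Since $w_s\in\cO$, it has no plateau besides these $j$ ones.

\medskip
(d) The torsion function $\tau$ is non-negative and has no plateau. It is a viscosity supersolution to $-\Delta_p\tau=1$, by the comparison principle for weak solutions. Let $\phi(s):=A(1-e^{-s/(p-1)})$, with $A$ so large that $\phi'\ge1$ in $[0,\|\tau\|]$. Since $(p-1)\phi''=-\phi'$, the function $\Psi:=\phi(\tau)$ satisfies
$$
-\Delta_p\Psi\ge\phi'(\tau)^{p-1}\big(1+|\nabla\tau|^p\big)\ge\phi'(\tau)^q|\nabla\tau|^q=|\nabla\Psi|^q ,
$$
the computation being performed on test functions. Thus $\Psi\in\cS^+$, and $\Psi$ has no plateau. By Corollary~\ref{co:comp} it lies above every element of $\cS^-$, so that $W:=R\Psi\in\cS$ is the largest element of $\cS^-$. It has no plateau by (B), and it is the only such steady state by (a).

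For $w\in\cS$, Lemma~\ref{lem:two} with $v=w$ gives $|w(x)-w(y)|\le\max_{\{d\le\delta\}}W$ whenever $|x-y|\le\delta$. Hence $\cS$ is bounded and equicontinuous. It is closed by stability, and is therefore compact.

We next fix $w\in\cS$ and prove the following claim. \emph{If $v\in\cS$, $v\ge w$ and $v\neq w$, there is $\eta>0$ such that each $\tilde v\in\cS$ with $v\le\tilde v\le v+\eta$ has a cut $\hat v\ge w$ with $\|\tilde v-\hat v\|\ge\eta$.}

Indeed, let $m:=\max(v-w)$. Proposition~\ref{pr:key} provides a summit $\Sigma$ of $v$, of height $c$, and an open set $V\supset\Sigma$ with $\bar V\subset\Omega$, such that $w=c-m$ in $V$ and $v<c$ on $\partial V$. Choose $\eta\in(0,m)$ with $v\le c-3\eta$ on $\partial V$, and pick $x\in\Sigma$. The component $U$ of $\{\tilde v>c-\eta\}$ containing $x$ lies in $V$, so that $w<c-\eta$ in $U$. The corresponding cut $\hat v$ thus satisfies $\hat v\ge w$ and $\hat v(x)\le c-\eta\le\tilde v(x)-\eta$, as claimed.

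Now set $v_0:=W$. Suppose that $v_n\ge w$ is defined and $v_n\ne w$. By the claim, $v_n$ has cuts $\hat v\ge w$. Let $\theta_n$ be the supremum of $\|v_n-\hat v\|$ over these cuts, and let $v_{n+1}$ be one of them with $\|v_n-v_{n+1}\|\ge\theta_n/2$. If the process never reaches $w$, then by compactness $(v_n)$ decreases uniformly to some $v\in\cS$ with $v\ge w$, and $\theta_n\to0$. If $v\ne w$, the claim would give $\theta_n\ge\eta$ for large $n$. Hence $v=w$. \qed

\noindent{\sc Proof of Proposition~\ref{pr:star}.}

\medskip
Let $\eps\in(0,1/2)$. We define a continuous piecewise affine function $\rho$, starting with $\rho=1$ on $[-1,1]$. It then decreases to $\eps$ over an interval of length one, and equals $\eps$ on an interval of length two, which we call a neck. If this neck ends at $t_0$, then $\rho(t)=\eps t/t_0$ on $[t_0,t_0/\eps]$, after which $\rho=1$ on an interval of length two. We repeat this pattern and stop at the right end $L$ of the $n$-th interval on which $\rho=1$. As $\rho(t)/t$ is non-increasing in $(0,L)$, the Lipschitz domain
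$$
\Omega:=\{(x_1,x')\in(-1,L)\times\R^{N-1}\ :\ |x'|<\rho(x_1)\}
$$
is star-shaped with respect to the origin.

The function $\kappa_1(1-|x_2|^\alpha)$ is a solution without plateau and is non-negative in $\bar\Omega$. Hence $W\le\kappa_1$ by Corollary~\ref{co:comp}. Let $t$ be the midpoint of a neck and $y:=(t,1+\eps,0,\dots,0)$, so that $B_1(y)\cap\Omega=\emptyset$. Put
$$
\Theta(x):=A\big(e^{-\mu}-e^{-\mu|x-y|}\big),\qquad\mu:=\frac N{p-1},
$$
where $A$, depending only on $N$, $p$ and $q$, is so large that $|\nabla\Theta|\ge1$ for $1\le|x-y|\le2$ and $\Theta\ge\kappa_1$ on $\partial B_2(y)$. In $\Omega\cap B_2(y)$ we have $-\Delta_p\Theta\ge|\nabla\Theta|^{p-1}\ge|\nabla\Theta|^q$, and Corollary~\ref{co:comp} gives $W\le\Theta$. Consequently $W\le2A\mu\eps$ on the section $\Omega\cap\{x_1=t\}$.

These sections divide $\Omega$ into $n$ open sets. Each of them contains a unit ball $B_1(z)$, and $W(z)\ge\kappa_N$ because $(\beta_{z,\kappa_N})_+\in\cS^-$. If $2A\mu\eps<\kappa_N$, then $W$ has $n$ pairwise disjoint summits, and $k(\Omega)\ge n$ by Lemma~\ref{lem:sp}. \qed

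\section{Stationary solutions in a convex domain}

In this section $\Omega$ is convex, and we return to equation (\ref{G}) with $D=\Omega$. We fix $\bar M>0$ and assume in addition that
\begin{equation}\label{gconc}
g\mbox{ is concave in }[0,\bar M].
\end{equation}
The first step is to show that a suitable concave envelope of a subsolution is a subsolution. No smoothness of $\partial\Omega$ is needed, because the weight $T$ used below vanishes at boundary points.

\begin{lem}\label{lem:env}
Let $w\in\cC_0(\bar\Omega)$ be a subsolution to (\ref{G}) with $0<w\le\bar M$ in $\Omega$, and let $Z$ be the concave envelope of $z:=w^{1/\alpha}$ in $\bar\Omega$. Then $Z^\alpha$ belongs to $\cC_0(\bar\Omega)$ and is a subsolution to (\ref{G}).
\end{lem}

\proof By Carath\'eodory's theorem and compactness,
$$
Z(x)=\max\Big\{\sum_{i=1}^{N+1}\lambda_iz(x_i)\ :\ x_i\in\bar\Omega,\ \lambda_i\ge0,\ \sum\lambda_i=1,\ \sum\lambda_ix_i=x\Big\},
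$$
and $Z$ is upper semicontinuous in $\bar\Omega$. It is positive and concave, hence continuous, in $\Omega$. It vanishes on $\partial\Omega$, since a convex combination giving positive weight to a point of $\Omega$ lies in $\Omega$. Thus $Z\in\cC_0(\bar\Omega)$, and clearly $\|Z\|=\|z\|$.

Since $(\alpha-1)(p-1-q)=1$, the $\alpha$-th power of a positive function $f$ is a subsolution to (\ref{G}) if and only if $f$ is a subsolution to
\begin{equation}\label{eqz}
-\Delta_pf=\frac1{T(f,\nabla f)},\qquad T(s,\xi):=\frac s{(p-1)(\alpha-1)|\xi|^p+\alpha^{q+1-p}g(s^\alpha)|\xi|^q},
\end{equation}
test functions with vanishing gradient being again disregarded. Fix $\xi\ne0$. By (\ref{gconc}), the denominator of $T$ is a positive, concave and non-increasing function of $s\in[0,\bar M^{1/\alpha}]$. Its reciprocal is therefore convex and non-decreasing. Hence $T(\cdot,\xi)$ is convex in this interval, and $T(0,\xi)=0$.

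Let $\varphi$ touch $Z$ from above at $x\in\Omega$, with $\xi:=\nabla\varphi(x)\ne0$ and $Y:=D^2\varphi(x)$. Take an optimal combination for $Z(x)$ and discard the terms with $\lambda_i=0$. We label the points so that $x_1,\dots,x_l\in\Omega$, the remaining ones lying on $\partial\Omega$. Note that $l\ge1$ since $Z(x)>0$. By the definition of $Z$, the function
$$
(y_1,\dots,y_l)\longmapsto\sum_{i\le l}\lambda_iz(y_i)-\varphi\Big(x+\sum_{i\le l}\lambda_i(y_i-x_i)\Big)
$$
has a local maximum at $(x_1,\dots,x_l)$. By (\ref{sums}), for each $\eps>0$ there are matrices $X_i$ with $(\xi,X_i)\in\bar J^{2,+}z(x_i)$ and
\begin{equation}\label{mat}
\sum_{i\le l}\lambda_i\langle X_ie_i,e_i\rangle\le\Big\langle Y\sum_{i\le l}\lambda_ie_i,\sum_{i\le l}\lambda_ie_i\Big\rangle+C\eps\sum_{i\le l}|e_i|^2
\end{equation}
for all $e_1,\dots,e_l\in\R^N$. Here and below, $C$ denotes constants independent of $\eps$.

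Set $t_i:=T(z(x_i),\xi)>0$ for $i\le l$, and $t:=\sum_{i\le l}\lambda_it_i$. Since $T(z(x_i),\xi)=0$ for $i>l$, the convexity of $T(\cdot,\xi)$ gives $t\ge T(Z(x),\xi)$. The choice $e_i=t_ie$, $e\in\R^N$, in (\ref{mat}) yields
$$
\sum_{i\le l}\lambda_it_i^2X_i\le t^2Y+C\eps I .
$$
As $z$ is a subsolution to (\ref{eqz}), we have $-\trace(a(\xi)X_i)\le1/t_i$, and thus
$$
-t^2\,\trace(a(\xi)Y)\le\sum_{i\le l}\lambda_it_i+C\eps=t+C\eps .
$$
Letting $\eps\to0$ we obtain $-\Delta_p\varphi(x)\le1/t\le1/T(Z(x),\xi)$. Hence $Z$ is a subsolution to (\ref{eqz}). \qed

We now combine this lemma with Proposition~\ref{pr:key}. Recall that, by Lemma~\ref{lem:smp}, a solution to (\ref{G}) in $\cC_0(\bar\Omega)$ is either zero or positive in $\Omega$.

\begin{prop}\label{pr:cvx}
Let $v,w\in\cC_0(\bar\Omega)$ be solutions to (\ref{G}) which do not exceed $\bar M$. Then $v^{1/\alpha}$ and $w^{1/\alpha}$ are concave, and
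\begin{equation}\label{order}
\max_{\bar\Omega}(v-w)=(\|v\|-\|w\|)_+ .
\end{equation}
If $\|v\|>\|w\|$, then $\{v=\|v\|\}$ lies in the interior of $\{w=\|w\|\}$.
\end{prop}

\proof We start with an observation. Let $f\in\cC_0(\bar\Omega)$ be a non-negative subsolution such that $f^{1/\alpha}$ is concave and $m:=\max(f-w)>0$. Then
\begin{equation}\label{K}
K:=\{f-w=m\}=\{f=\|f\|\}\subset\cF(w).
\end{equation}
Indeed, by Proposition~\ref{pr:key}, each point of $K$ belongs to $\cF(w)$ and is a local maximum point of $f$, hence a global one by concavity. As $w$ is constant near each point of $K$, the non-empty closed set $K$ is relatively open in $\{f=\|f\|\}$. The latter set is convex, thus connected, and (\ref{K}) follows.

To prove the concavity we may assume $w\not\equiv0$. Let $f:=Z^\alpha\ge w$ be given by Lemma~\ref{lem:env}. At a maximum point of $w$ we have $f=\|f\|$ and $f-w=0$. This is incompatible with (\ref{K}), so $\max(f-w)$ cannot be positive. Hence $f=w$ and $w^{1/\alpha}$ is concave. The same holds for $v$.

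If $\max(v-w)=0$, then $\|v\|\le\|w\|$ and (\ref{order}) holds. Otherwise we apply (\ref{K}) with $f=v$. By concavity, $w=\|w\|$ in $\cF(w)$. Therefore $m=\|v\|-\|w\|$, and $\{v=\|v\|\}$ lies in the interior of $\{w=\|w\|\}$. \qed

\noindent{\sc Proof of Theorem~\ref{th:cvx}.}

\medskip
Let $M\in[0,M^*]$. By Lemma~\ref{lem:R}, $W_M:=R(\min\{W,M\})$ is a steady state, and
$$
(W-M^*+M)_+\le W_M\le M .
$$
Its maximum is thus equal to $M$. Conversely, the maximum of any steady state belongs to $[0,M^*]$ by Theorem~\ref{th:gen}~(d). Proposition~\ref{pr:cvx}, with $g\equiv1$ and $\bar M=M^*$, shows that two steady states with the same maximum coincide. It also gives the concavity of $W_M^{1/\alpha}$ and, for $M<M'$, the bounds on $W_{M'}-W_M$ and the inclusion of $\{W_{M'}=M'\}$ in the interior of $\{W_M=M\}$. Taking $M'=M^*$, we see that this interior is non-empty when $M<M^*$. By concavity it is convex and coincides with $\cF(W_M)$. \qed

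\noindent{\sc Proof of Corollary~\ref{co:CS}.}

\medskip
Let $\varphi(x):=\eta\,e^{2\sqrt c\,x_1}$, with $\eta>0$ so small that $\varphi<1$ in $\bar\Omega$. A negative minimum of $u-\varphi$ would be attained in $\Omega$. As $\nabla\varphi\ne0$, it would give $4c\varphi=\Delta\varphi\le cu<c\varphi$ at that point, which is impossible. Every solution thus satisfies $u\ge\theta:=\min_{\bar\Omega}\varphi>0$.

Consequently, $w:=1-u$ does not exceed $\bar M:=1-\theta$ and solves (\ref{G}) with $p=2$, $q=0$, and $g(s):=c\max\{1-s,\theta\}$. This function $g$ is continuous, positive, non-increasing, and affine in $[0,\bar M]$. Since $\alpha=2$, the assertions follow from Lemma~\ref{lem:smp} and Proposition~\ref{pr:cvx}. \qed

\section{Large time limits in a convex domain}

Here $\Omega$ is convex, $p\ge2$, and $0<q<p-1$. The parabolic equation in (\ref{P}) satisfies the comparison principle: a subsolution and a supersolution which are ordered on the parabolic boundary of a bounded cylinder are ordered inside it, see \cite[Section~8]{CIL92} and \cite[Theorem~2.1]{GGIS91}. By Lemma~\ref{lem:def}, our stationary subsolutions and supersolutions may be used as comparison functions. As in \cite{BLS10}, we work with the half-relaxed limits of \cite{BP88}.

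\bigskip

\noindent{\sc Proof of Corollary~\ref{co:dyn}.}

\medskip
Since $W>0$ in $\Omega$, for each $\eps>0$ there is $A_\eps\ge1$ with $|u_0|\le\eps+A_\eps W$. The right-hand side is a supersolution and its opposite is a subsolution, so that $|u(t)|\le\eps+A_\eps W$ for all $t\ge0$. There is thus a non-decreasing modulus $\omega$ such that, for all $\zeta\in\R^N$,
$$
|u(x+\zeta,t)-u(x,t)|\le\omega(|\zeta|)
$$
on the parabolic boundary of $(\Omega\cap(\Omega-\zeta))\times(0,\infty)$. By comparison, this inequality holds in the whole cylinder. Hence the functions
$$
u^*(x):=\limsup_{t\to\infty}u(x,t),\qquad u_*(x):=\liminf_{t\to\infty}u(x,t)
$$
belong to $\cC_0(\bar\Omega)$ and coincide with the half-relaxed limits of $u$. By \cite[Lemma~6.1]{CIL92}, they are respectively a subsolution and a supersolution to (\ref{S}).

Assume that $m:=\max(u^*-u_*)$ is positive, and let $y$ be a point where it is attained. By Proposition~\ref{pr:key}, $u_*$ equals a constant $c$ in a ball $\bar B_\delta(y)\subset\Omega$. We take $\delta$ so small that $\omega(\delta)\le m/4$ and $s:=\kappa_N\delta^\alpha\le m/4$. By equicontinuity and the definition of $u_*$ and $u^*$, there is $t_0>0$ such that
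$$
u\ge c-\frac s2\ \mbox{ in }\bar B_\delta(y)\times[t_0,\infty),\qquad u(y,t_0)\ge c+\frac m2 .
$$
In particular $u(t_0)\ge c+s$ in $\bar B_\delta(y)$. The stationary solution $\beta_{y,c+s/2}$ therefore lies below $u$ on the parabolic boundary of $B_\delta(y)\times(t_0,\infty)$, hence in this cylinder. This gives $u_*(y)\ge c+s/2$, a contradiction.

Thus $u^*=u_*\in\cS$, and Theorem~\ref{th:cvx} identifies this function as $W_M$ for some $M\in[0,M^*]$. The convergence is uniform by equicontinuity. Finally, if $u_0\ge0$ and $u_0(y)>0$ at some point $y$, then $u_0\ge(\beta_{y,s})_+$ for $s>0$ small. Comparison gives $M\ge s>0$. \qed

\end{document}
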